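\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Defn}[thm]{Definition}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{defn}{\begin{Defn}\rm}{\end{Defn}}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hspace*{\fill}$\Box$\medskip\par}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}\newcommand{\fd}{\mathfrak d}\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}\newcommand{\fq}{\mathfrak q}
\newcommand{\fv}{\mathfrak v}
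\newcommand{\cF}{\mathcal F}\newcommand{\cC}{\mathcal C}
\newcommand{\sub}{\subseteq}\newcommand{\wb}{\overline}
\newcommand{\wt}{\widetilde}\newcommand{\wh}{\widehat}
\newcommand{\id}{\mathrm{id}}
\begin{document}
\begin{center}
{\Large\bf Direct Limit Lie Groups over Arbitrary Index Sets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Gl\"ockner constructed direct limit Lie groups for all countable direct systems of finite-dimensional real or complex Lie groups. We determine what happens when countability is dropped. A directed union of finite-dimensional Lie groups is a convenient Lie group with the expected Lie algebra if and only if it is locally contractible, and also if and only if it has a club of closed countable-dimensional subgroups. It is then analytic and regular, and it is the direct limit. The criterion can fail at the first uncountable cardinal. We construct a system of $\aleph_1$ tori which has no direct limit Lie group, and a simple locally finite Lie algebra of dimension $\aleph_1$ for which Lie's third theorem is false.

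\section*{Introduction}
Let $G=\bigcup_{i\in I}G_i$ be a directed union of finite-dimensional Lie groups over $\K\in\{\R,\C\}$. Give $G$ the direct limit topology, and give $\g=\bigcup_iL(G_i)$ its finest locally convex topology. We ask when $G$ is a Lie group with Lie algebra $\g$. No restriction is placed on the directed set~$I$.

For large $I$, the appropriate framework is the convenient calculus of \cite{KM}, because Lie brackets need not be jointly continuous. For instance, let $V^*$ be the algebraic dual of an infinite-dimensional space $V$. The bracket of the Heisenberg algebra $V\oplus V^*\oplus\R$ is discontinuous in every Hausdorff locally convex topology, since otherwise $V$ would have a norm bounding every linear functional.

\medskip\noindent{\bf Earlier work.}
Natarajan, Rodr\'{\i}guez-Carrington and Wolf \cite{NRW} gave growth conditions under which the exponential function is a chart for $G$. Gl\"ockner treated strict countable systems in \cite{DIR}, along with strict uncountable systems satisfying additional technical hypotheses. In \cite[Thm.\,4.3]{FUN} he proved that every countable system has a regular, analytic direct limit Lie group. He deduced that every locally finite Lie algebra of countable dimension belongs to a regular Lie group \cite[Thm.\,5.1]{FUN}. A current account is \cite[Ch.\,12]{GN}. The lack of general results for uncountable systems is pointed out in \cite[2.4]{SUR} and in \cite{REG}. The latter paper establishes direct limit properties when a Lie group structure and a suitable chart are already given.

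\medskip\noindent{\bf A necessary and sufficient condition.}
Our main result, Theorem~\ref{main}, says that the following conditions are equivalent.
\begin{itemize}
\item[(a)] $G$ is a convenient Lie group with Lie algebra $\g$.
\item[(b)] Some identity neighbourhood is contractible in $G$.
\item[(c)] The countable-dimensional subalgebras of $\g$ which generate closed subgroups include a \emph{club}, that is, a cofinal family stable under ascending countable unions.
\end{itemize}
If they hold, then $G$ is $\K$-analytic and regular, and it is the direct limit of the $G_i$ both as a Lie group and as a manifold. For countable $I$, condition (c) is satisfied by the family $\{\g\}$, and we recover the convenient Lie groups of \cite{FUN}. The equivalence of (a) and (b) is the counterpart for direct limits of a theorem of Hofmann and Neeb on projective limits \cite{HN}.

\medskip\noindent{\bf Lie's third theorem.}
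The criterion decides which locally finite Lie algebras belong to regular Lie groups (Theorem~\ref{lie3}). In any dimension, this class contains all locally solvable Lie algebras and is stable under subalgebras and locally finite extensions (Corollary~\ref{perm}). However, neither of Gl\"ockner's two theorems holds unconditionally beyond the countable case. There is a system of $\aleph_1$ tori without any direct limit in the category of Lie groups (Theorem~\ref{tori}). There is also a directed union of algebras $\mathfrak{su}(n)$, of dimension $\aleph_1$, which in its finest locally convex topology is the Lie algebra of no regular Lie group (Theorem~\ref{su}). Both examples have complex versions, and both are constructed in ZFC.

\medskip\noindent{\bf Method.}
The charts in \cite{FUN} are shrunk at each step, which cannot be repeated uncountably often. We instead extend a chart, without shrinking it, from a finite union of closed subgroups to a larger group (Proposition~\ref{ext}). This is an analytic, relative form of the back-and-forth method for $\R^\infty$-manifolds used by Sakai \cite{Sak}, and its basic step is related to Klee's trick \cite{Kle}. Keeping track of finite unions in a transfinite recursion is an idea of Davies \cite{Dav}. Condition (c) and the example with tori are inspired by the theory of almost free abelian groups \cite{EM}. Chains of length $\omega_1$ formed from copies of one countable group are familiar from locally finite groups; compare \cite{MS}. Lie groups over local fields, which also occur in \cite{FUN}, are not considered here.

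\section{Setting and preliminary facts}
Throughout, ``analytic'' means $\K$-analytic. Numbers of results in \cite{FUN} refer to its arXiv version.

\begin{numba}{\bf Calculus.}\label{calc}
Infinite-dimensional manifolds and Lie groups are those of \cite{KM}. As in \cite{FUN}, the symbol $c^\omega_\K$ stands for conveniently real analytic or holomorphic. A Lie group is \emph{$c^\omega_\K$-regular} if it is regular \cite[38.4]{KM} and, for $\K=\R$, analytic curves in its Lie algebra have analytic product integrals.

A vector space with its finest locally convex topology is convenient, and its bounded sets are finite-dimensional. Its $c^\infty$-topology is the final topology for the finite-dimensional subspaces; this is the topology meant by ``open''. Smooth maps from finite-dimensional manifolds into such a space locally have finite-dimensional range. A map on an open subset is smooth or $c^\omega_\K$ if and only if its restrictions to finite-dimensional subspaces are. If $U$ is an open $0$-neighbourhood, then so is the star-shaped set $\{x:[0,1]x\sub U\}$.
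\end{numba}

\begin{numba}{\bf Ind-groups.}
An \emph{ind-group} is a directed union $G=\bigcup_{i\in I}G_i$ of finite-dimensional $\K$-Lie groups whose inclusions are analytic homomorphisms. Its Lie algebra is $\g=\bigcup_iL(G_i)$. We give $G$ the final topology for the maps $G_i\to G$. Translations are homeomorphisms, but $G$ need not be a topological group. For open $\Omega\sub G$, the space $\Omega\times[0,1]$ has the final topology for the sets $(\Omega\cap G_i)\times[0,1]$, because $[0,1]$ is compact. Vector spaces are ind-groups under addition.

A smooth or analytic \emph{plot} is a map from a finite-dimensional manifold to $G$ which is locally a smooth or analytic map into some $G_i$. A map from an open subset of $G$ to an ind-group is \emph{ind-analytic} if its restrictions to the $G_i$ are analytic plots.

Injectivity of the bonding maps is no loss of generality. Given any direct system, let $N$ be the smallest normal subgroup of its abstract limit whose preimage $N_i$ in each $G_i$ is a closed $\K$-Lie subgroup. Every cone of Lie group homomorphisms annihilates the $N_i$ (for $\K=\C$, use \cite[La.\,4.4]{FUN}). So the system has the same cones as the injective system $(G_i/N_i)$.
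\end{numba}

\begin{numba}{\bf Integral subgroups.}\label{integral}
For a finite-dimensional subalgebra $\fa\sub\g$, let $G_\fa$ be the corresponding integral subgroup, with its own Lie group topology. We call these the \emph{finite-dimensional subgroups}, and denote the Lie algebras of $A,B,\ldots$ by $\fa,\fb,\ldots$. For an arbitrary subalgebra $\fh$, put $G_\fh=\bigcup_{\fa\sub\fh}G_\fa$. The ind-group $G_\g$ is an open subgroup of $G$ and carries the induced topology. We call $G$ \emph{connected} if $G=G_\g$.

The intersection $G_\fa\cap G_\fb$ consists of countably many cosets of $G_{\fa\cap\fb}$. Hence, if $\fh$ has countable dimension, $G_\fh\cap G_\fa$ consists of countably many cosets of $G_{\fh\cap\fa}$. A path in $G_\fa$ which starts at $1$ and stays in $G_\fh$ then stays in $G_{\fh\cap\fa}$.
\end{numba}

\begin{numba}{\bf Closed subalgebras.}
Call a subalgebra $\fh$ \emph{$G$-closed} if, whenever $x_n\to0$ in a finite-dimensional subalgebra and $\exp x_n\in G_\fh$ for all $n$, almost all $x_n$ lie in $\fh$. Equivalently, each $G_\fh\cap G_\fa$ is a closed subgroup of $G_\fa$ with Lie algebra $\fh\cap\fa$. By \ref{integral}, a subalgebra of countable dimension is $G$-closed if and only if $G_\fh$ is closed in $G$.

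Let $\cF(G)$ be the set of finite-dimensional subgroups which are closed in $G$. They carry the induced topology, and inclusions between them are closed embeddings. We say that $G$ has \emph{enough closed subgroups} if every finite-dimensional subgroup lies in a member of $\cF(G)$.
\end{numba}

\begin{numba}{\bf Clubs.}\label{club}
A \emph{club} in $\g$ is a set $\cC$ of countable-dimensional subalgebras such that every countable subset of $\g$ lies in a member of $\cC$, and the union of every ascending sequence in $\cC$ belongs to $\cC$. Two clubs always meet, as one sees by interlacing two ascending sequences. We say that $G$ satisfies the \emph{club condition} if there is a club of $G$-closed subalgebras.

Let $\cC$ be such a club and $(e_j)_{j\in J}$ a basis of $\g$. For $S\sub J$, write $E_S$ for the span of the $e_j$ with $j\in S$. Interlacing shows that the members of $\cC$ of the form $E_S$ are cofinal. By recursion on $|F|$, we can therefore assign to each non-empty finite $F\sub J$ a countable set $S_F\supseteq F$, increasing with $F$, such that $E_{S_F}\in\cC$ (cf.\ \cite{Kue}). Call $S\sub J$ \emph{saturated} if $S_F\sub S$ for all non-empty finite $F\sub S$. Intersections and directed unions of saturated sets are saturated.

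\emph{If $S$ is saturated, then $E_S$ is a $G$-closed subalgebra.} Indeed, for countable $S\neq\emptyset$ the space $E_S$ is an ascending union of spaces $E_{S_F}$, so it belongs to $\cC$. In general, every sequence in $G_{E_S}$ lies in $G_{E_T}$ for some countable saturated $T\sub S$.
\end{numba}

\begin{numba}{\bf The universal ind-group.}
For a finite-dimensional Lie algebra $\fa$, let $\Gamma(\fa)$ be its simply connected Lie group. For a locally finite Lie algebra $\g$, let $\Gamma(\g)$ be the abstract direct limit of the groups $\Gamma(\fa)$, $\fa\sub\g$. The kernel $K_\fa$ of $\Gamma(\fa)\to\Gamma(\g)$ is discrete. This is shown in the proof of \cite[Thm.\,5.1]{FUN} for countable systems, and a failure of discreteness would be visible in a countable subsystem. Thus $\Gamma(\g)=\bigcup_\fa\Gamma(\fa)/K_\fa$ is a connected ind-group with Lie algebra $\g$. For any ind-group $G$ with Lie algebra $\g$, the natural homomorphism $\Gamma(\g)\to G$ restricts to coverings $\Gamma(\g)_\fa\to G_\fa$.
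\end{numba}

\section{Finite-dimensional subgroups}
In this section $G$ is a connected ind-group over $\R$. We use the standard structure theory of Lie groups \cite{Hoc}. In particular, a discrete normal subgroup $Z$ of a connected Lie group $L$ is central and is a quotient of $\pi_1(L/Z)$. It is therefore finitely generated, of rank at most $\dim L$.

\begin{la}\label{enough}
$G$ has enough closed subgroups.
\end{la}
\begin{proof}
For a connected Lie group $B$ with maximal compact subgroup $K_B$, put $\nu(B)=\dim B/K_B$. Among the finite-dimensional subgroups containing a given one, choose $B$ with $\nu(B)$ minimal. Let $C$ be the closure of $B$ in a larger finite-dimensional subgroup. We show that $C=B$.

Choose a maximal compact subgroup $K\supseteq K_B$ of $C$. Since $[\fc,\fc]\sub\fb$, the space $\fb+L(K)$ is an ideal of $\fc$. Its integral subgroup in the universal cover of $C$ is closed. It contains $\pi_1(C)$, because $\pi_1(K)\to\pi_1(C)$ is onto. Hence $BK$ is closed, and $BK=C$. Thus $B$ acts transitively on $C/K\cong\R^{\nu(C)}$, and the stabilizer $B\cap K\supseteq K_B$ is connected. Minimality of $\nu(B)$ forces $B\cap K=K_B$. So $B\to C/K$ is proper, and therefore $B\to C$ is proper.
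\end{proof}

\begin{la}\label{inter}
Let $A$ be a finite-dimensional subgroup, $\fh\sub\g$ a subalgebra, and $D=G_\fh\cap A$. Put $\fn=\{x\in\fa:[x,\fh]\sub\fh\}$ and $N=G_\fn$. Then $N$ is closed in $A$, the groups $N$ and $D$ normalize each other, and $D/(D\cap N)$ is finitely generated.
\end{la}
\begin{proof}
Both $N$ and $D$ normalize $\fa$ and $\fh$, so they normalize each other. For finite-dimensional subalgebras $\fm\supseteq\fa$, the spaces $\{x\in\fa:[x,\fh\cap\fm]\sub\fh\}$ decrease to $\fn$. Fix $\fm$ for which this space equals $\fn$, and let $\rho\colon A\to\mathrm{Aut}(\fm)$ be the adjoint action.

The automorphisms of $\fm$ which preserve $\fa$ and $\fh\cap\fm$ form a real algebraic group containing $\rho(D)$. Let $S$ be its identity component in the usual topology, and put $M=\rho^{-1}(S)$. Then $M$ is closed in $A$, its identity component is $N$, and $D\cap M$ has finite index in $D$.

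Since $S$ normalizes $\rho(A)$, the set $R=\rho(A)S$ is a connected Lie group with closed connected subgroup $S$. The group $A$ acts transitively on $R/S$ with stabilizer $M$. We obtain surjections
\[
\pi_1(R)\to\pi_1(R/S)=\pi_1(A/M)\to M/N .
\]
Thus $M/N$ is finitely generated abelian, and so is its subgroup $(D\cap M)/(D\cap N)$.
\end{proof}

\begin{la}\label{finite}
Let $A$ be a finite-dimensional subgroup.
\begin{itemize}
\item[\rm(a)] If $\fh$ is $G$-closed, then $G_\fh\cap A\sub G_\fb$ for some finite-dimensional $\fb\sub\fh$.
\item[\rm(b)] Let $A_1\sub A_2\sub\cdots$ belong to $\cF(G)$ and put $D_n=A_n\cap A$. For large $n$, the group $D_n$ has finite index in $D_{n+1}$ and contains its commutator subgroup.
\end{itemize}
\end{la}
\begin{proof}
In (b), put $\fh=\bigcup_n\fa_n$. In both cases use the notation of Lemma~\ref{inter}, and put $C=G_{\fh\cap\fa}$. This is a closed subgroup of $N$, normalized by $N$ and $D$.

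(a) The group $(D\cap N)/C$ is discrete and normal in $N/C$, hence finitely generated. So $D/C$ is finitely generated, which gives the claim.

(b) For large $n$, the identity component of $D_n$ is $C$. For $d\in D$, the commutators of $d$ with elements of $N$ form a path-connected subset of $D$ containing $1$. By \ref{integral}, they lie in $C$. Hence $Z_n=(D_n\cap N)/C$ is central in $D/C$, and it is a discrete central subgroup of $N/C$. The $Z_n$ are finitely generated of bounded rank, so $[Z_{n+1}:Z_n]<\infty$ for large $n$. Since $D/(D\cap N)$ is finitely generated, we also have $D=D_n(D\cap N)$ for large $n$. Then $D_{n+1}/C=(D_n/C)Z_{n+1}$, and both assertions follow.
\end{proof}

The usual proof that compact sets lie in a single step of a direct limit needs a countable system. For continua, the following argument replaces it.

\begin{prop}\label{continua}
Every continuous map $f$ from a compact connected metrizable space $X$ to $G$ is a continuous map into some member of $\cF(G)$.
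\end{prop}
\begin{proof}
Put $K=f(X)$. Every sequence in $K$ has a subsequence in a finite-dimensional subgroup. Otherwise its terms would form an infinite set all of whose subsets are closed, contradicting quasi-compactness of $K$.

We claim that there is $A\in\cF(G)$ which, for all $x,y\in K$, contains a positive power of $x$ and the commutator subgroup of $\langle x,y\rangle$. If not, choose recursively $A_n\in\cF(G)$ and $x_n,y_n\in K$ such that the condition fails for $A_n,x_n,y_n$, and $A_{n+1}\supseteq A_n\cup\{x_n,y_n\}$. One finite-dimensional subgroup contains both $x_n$ and $y_n$ for infinitely many $n$. This contradicts Lemma~\ref{finite}(b).

The closed sets $X_m=\{p\in X:f(p)^m\in A\}$, $m\geq1$, cover $X$. We show that $f(X_m)$ meets only finitely many cosets $gA$. Otherwise there is a sequence $p_n\to p$ in $X_m$ with the $f(p_n)$ in distinct cosets. After passing to a subsequence, some $B\in\cF(G)$ contains $A$, $f(p)$ and all $f(p_n)$. Then $f(p)^{-1}f(p_n)=\exp v_n$ for large $n$, with $v_n\to0$ in $\fb$. Modulo the commutator subgroup of $\langle f(p),f(p_n)\rangle$, the element $\exp(mv_n)$ equals $f(p)^{-m}f(p_n)^m$. So it lies in $A$. As $A$ is closed, $v_n\in\fa$ for large $n$, a contradiction.

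Thus $X$ is partitioned into countably many closed sets $f^{-1}(gA)$. By Sierpi\'nski's theorem \cite[6.1.27]{Eng}, only one of them is non-empty. So $K$ lies in a member of $\cF(G)$, and that subgroup carries the induced topology.
\end{proof}

\section{Extending charts from finite unions of subgroups}
In this section, all ind-groups are connected and have enough closed subgroups. If $\K=\R$, the word ``Stein'' is to be ignored.

\begin{defn}
Let $X\sub G$. A map $f\colon X\to G'$ is \emph{tame} if for each $A\in\cF(G)$ there is $A'\in\cF(G')$ such that $f(X\cap A)\sub A'$ and $f|_{X\cap A}$ is locally the restriction of an analytic map from an open subset of $A$ to $A'$.

An \emph{equivalence from $G$ to $G'$} is a bijection $\theta\colon U\to U'$ between open identity neighbourhoods such that $\theta(1)=1$, both $\theta$ and $\theta^{-1}$ are tame, and all the sets $U\cap A$ and $U'\cap A'$ are Stein, for $A\in\cF(G)$ and $A'\in\cF(G')$.
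\end{defn}
It suffices to test tameness on large $A$. Compositions, pointwise products and pointwise inverses of tame maps are tame.

\begin{numba}{\bf Passing to subgroups.}\label{subgp}
Let $\fh$ be $G$-closed and $H=G_\fh$. For $A\in\cF(G)$, the identity component of $H\cap A$ belongs to $\cF(G)$. So $H$ has enough closed subgroups, and $\cF(H)\sub\cF(G)$. By Lemma~\ref{finite}(a), $H\cap A$ is a closed submanifold both of $A$ and of some member of $\cF(H)$.

Consequently $H$ is closed in $G$ and carries the induced topology. If $H'\sub G'$ is another such subgroup, a map from a subset of $H$ to $H'$ is tame with respect to $H,H'$ if and only if it is tame with respect to $G,G'$. To see this, compose local extensions with local analytic retractions onto $H\cap A$ or $H'\cap A'$. In particular, an equivalence $\theta$ with $\theta(U\cap H)=U'\cap H'$ restricts to an equivalence from $H$ to $H'$.
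\end{numba}

\begin{numba}{\bf Two facts from analytic geometry.}\label{stein}
Let $O$ and $M$ be finite-dimensional, second countable analytic manifolds. Let $Z\sub O$ be a finite union of closed Stein submanifolds.
\begin{itemize}
\item[(S1)] $Z$ has a basis of Stein open neighbourhoods.
\item[(S2)] A map $Z\to M$ which locally extends analytically has an analytic extension to a neighbourhood of $Z$.
\end{itemize}
For $\K=\C$, the variety $Z$ is Stein \cite[Ch.\,V, \S1]{GR}, and (S1) is Siu's theorem \cite{Siu}. For (S2), take a Stein neighbourhood of the graph in $O\times M$ and embed it in $\C^n$ as a holomorphic neighbourhood retract. Extend the resulting map $Z\to\C^n$ by Cartan's Theorem~B, retract, and project to $M$; see \cite[Ch.\,3]{For}. For $\K=\R$, embed $M$ in $\R^n$ as an analytic neighbourhood retract \cite{Gra}. The ideal sheaf of $Z$ is a finite intersection of coherent ideal sheaves, hence coherent. The real analytic Theorem~B \cite{Car,Gra} then applies in the same way.
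\end{numba}

\begin{prop}\label{ext}
Let $\g$ and $\g'$ have countable dimension. Let $\fh_1,\ldots,\fh_r$, $r\geq1$, be $G$-closed subalgebras. Assume that each is spanned by part of a fixed basis of $\g$, and that infinitely many basis vectors lie in none of them. Let $\fh_1',\ldots,\fh_r'\sub\g'$ satisfy the same assumptions. Put
\[
H_k=G_{\fh_k},\qquad Y=\textstyle\bigcup_kH_k,\qquad H'_k=G'_{\fh'_k},\qquad Y'=\bigcup_kH_k'.
\]
Let $\theta\colon U\to U'$ be a bijection between subsets of $Y$ and $Y'$ which restricts, for each $k$, to an equivalence $U\cap H_k\to U'\cap H'_k$ from $H_k$ to $H_k'$. Then $\theta$ extends to an equivalence $\wh U\to\wh U'$ from $G$ to $G'$ with $\wh U\cap Y=U$ and $\wh U'\cap Y'=U'$.
\end{prop}
\begin{proof}
The hypotheses are symmetric, so each step also applies with $G$ and $G'$ exchanged. The letters $A,B,C,D$ denote members of $\cF(G)$, and their primed versions denote members of $\cF(G')$. For a finite set $F$ of basis indices, let $p_F\colon\g\to E_F$ be the coordinate projection. The sets $Y$ and $Y\setminus U$ are closed in $G$. For $g\in C$, in the chart $x\mapsto g\exp x$ of $C$ near $g$,
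\begin{equation}\label{local}
Y\cap C\quad\text{corresponds to}\quad\bigcup_{k\in K(g)}(\fh_k\cap\fc),\qquad K(g):=\{k:g\in H_k\}.
\end{equation}

{\bf Step 1:} \emph{$\theta$ is tame.}
Let $g\in U\cap B$, and choose $F$ and $C$ with $\fb\sub E_F\sub\fc$. By \ref{subgp}, $\theta(U\cap C)$ lies in some $C'$. Using a chart of $C'$, regard $t(x)=\theta(g\exp x)$ as vector-valued. It is analytic near $0$ on each coordinate subspace $E_F\cap\fh_k$, $k\in K(g)$. The function
\begin{equation}\label{incl}
x\mapsto\sum_{\emptyset\neq L\sub K(g)}(-1)^{|L|+1}\,t(\pi_Lx),
\end{equation}
where $\pi_L$ is the coordinate projection onto $E_F\cap\bigcap_{k\in L}\fh_k$, extends $t$ analytically to a $0$-neighbourhood in $E_F$. Now restrict to $\fb$.

\medskip
We introduce some terminology. A \emph{patch} is a locally closed Stein submanifold $P$ of some $A$ such that $\wb P\cap U=P\cap Y$. A \emph{full patch in $A$} is a Stein open set $W\sub A$ with $W\cap Y=U\cap A$; it is a patch. A map $f\colon P\to G'$ is \emph{adapted} if it agrees with $\theta$ on $P\cap U$ and the combined map $f\cup\theta$ is tame on $P\cup U$.

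\medskip
{\bf Step 2:} \emph{Let $f$ be adapted on a patch $P\sub B$, and let $O$ be an open neighbourhood of $P\cup(U\cap B)$ in $B$. Then $f$ extends to an adapted map on a full patch $W\sub O$ in $B$.}

Choose $F$ and $C$ with $\fb\sub E_F\sub\fc$. The open set
\[
O_C=C\setminus\big((\wb P\setminus P)\cup(Y\setminus U)\big)
\]
contains $P$ and the sets $U\cap H_k\cap C$ as closed Stein submanifolds. By (S2), the restriction of $f\cup\theta$ to their union extends to an analytic map $\wt f$ on an open set $O_1\sub O_C$, with values in some $C'$. By (S1), there is a Stein open neighbourhood $W$ of $P\cup(U\cap B)$ in $O\cap O_1$. It is a full patch in $B$.

We must extend $\wt f|_W\cup\theta$ locally in every $D\supseteq C$. Near points of $W\setminus U$ or of $U\setminus B$, only one of the two maps is present. Near $g\in U\cap B$, let $\wt\theta$ be a local extension of $\theta$ to $D$, and put $R(g\exp x)=g\exp(p_Fx)$ for small $x\in\fd$. Near $g$, the map $R$ takes values in $C$, fixes $B$, and maps $U$ into $U\cap C$ by \eqref{local}. Therefore
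\[
\wt\theta\cdot(\wt\theta\circ R)^{-1}\cdot(\wt f\circ R)
\]
equals $\theta$ on $U$ and $\wt f$ on $B$, as required.

\medskip
{\bf Step 3:} \emph{Let $W$ be a full patch in $B$, and let $\fv$ be a finite-dimensional vector space. There are a linear map $\iota\colon\fv\to\g$ and an open neighbourhood $N$ of $W\times\{0\}$ in $W\times\fv$ with the following properties. The map $\tau(b,v)=b\exp\iota v$ embeds $N$ onto a patch $P$ with $P\cap B=W$. Moreover, the formulas $w(\tau(b,v))=v$ and $w|_U=0$ define a tame map $w\colon P\cup U\to\fv$.}

Let $\iota$ be an isomorphism onto a space $E_F$, where the basis vectors indexed by $F$ lie in no $\fh_k$ and $p_F(\fb)=0$. Choose $C\supseteq B$ with $E_F\sub\fc$. For a small compact ball $Q\sub\fv$, the map $v\mapsto B\exp\iota v$ embeds $Q$ in $B\backslash C$. So $\tau$ is a closed embedding of $B\times Q$ in $C$.

For $g\in B$ and $D\supseteq C$, define $\xi_g$ near $g$ in $D$ by $\xi_g(g\exp x)=\iota^{-1}p_Fx$. It vanishes on $B$ and, by \eqref{local}, on $Y$. Since $\xi_g(\tau(g,v))=v$, we have
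\begin{equation}\label{xi}
\xi_g(\tau(b,v))=M(b,v)\,v
\end{equation}
near $(g,0)$, where $M$ is an analytic function with values in $\mathrm{GL}(\fv)$. Hence $B\times\{0\}$ has an open neighbourhood $N_1\sub B\times Q^\circ$ such that $\tau(N_1)\cap Y\sub B$.

By normality and (S1), choose a Stein open neighbourhood $N$ of $W\times\{0\}$ in $W\times\fv$ whose closure in $B\times\fv$ lies in $N_1$. For $P=\tau(N)$, we have $P\cap B=W$ and $\wb P\cap Y\sub B$. So $\wb P\cap U=U\cap B=P\cap Y$, and $P$ is a patch.

Tameness of $w$ needs checking only near points $g\in U\cap B$. Extend the matrix function $\tau(b,v)\mapsto M(b,v)^{-1}$ locally from the submanifold $P$ to $D$, and apply it to $\xi_g$. By \eqref{xi}, the result equals $w$ on $P$, and it vanishes on $U$.

\medskip
{\bf Step 4:} \emph{Reversing a pair.}
A \emph{pair} $(f,h)$ consists of adapted maps $f\colon W\to G'$ and $h\colon W'\to G$, defined on full patches $W\sub A$ and $W'\sub A'$, such that $f(W)\sub W'$ and $h\circ f=\id_W$. We construct a pair $(\wt h,\wt f)$ in the opposite direction. Its domains will be full patches $\wt W'\sub A'$ and $\wt W\sub C$, where $C$ can be taken arbitrarily large, and it will satisfy
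\begin{equation}\label{pair}
f(W)\sub\wt W'\sub W',\qquad\wt h\circ f=\id_W,\qquad\wt W\cap A=W .
\end{equation}

Choose $B\supseteq A\cup h(W')$. Step 2, with $O=B\setminus(A\setminus W)$, extends $f$ to an adapted map $f_1$ on a full patch $W_1$ in $B$ with $W_1\cap A=W$. The open set $W_1'=h^{-1}(W_1)$ contains
\[
Z'=f(W)\cup(U'\cap A').
\]
The set $f(W)=\{y\in W_1':h(y)\in A,\ f(h(y))=y\}$ is a closed submanifold of $W_1'$ isomorphic to $W$. So (S1) applies to $Z'\sub W_1'$.

The map $y\mapsto f_1(h(y))^{-1}y$ takes $W_1'$ into some $B'$. It equals $1$ on $Z'$, and its extension by $1$ on $U'$ is tame, by composition of tame maps. Taking logarithms on a neighbourhood of $Z'$, we obtain a $\fb'$-valued map $u$ such that
\[
y=f_1(h(y))\exp u(y),\qquad u|_{Z'}=0,
\]
and the extension of $u$ by $0$ on $U'$ is tame.

Apply Step 3 to $W_1$ and $\fv=\fb'$. Choose a Stein open neighbourhood $\wt W'$ of $Z'$ on which $(h,u)$ is defined and takes values in $N$. It is a full patch in $A'$. The map
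\[
\wt h(y)=h(y)\exp\iota u(y)\in P\qquad(y\in\wt W')
\]
is adapted, and $\wt h\circ f=\id_W$. On $P\cup U$, define the tame map
\[
\Phi(p)=(f_1\cup\theta)\big(p\exp(-\iota w(p))\big)\,\exp w(p).
\]
It equals $\theta$ on $U$, so $\Phi|_P$ is adapted. Also $\Phi(\wt h(y))=f_1(h(y))\exp u(y)=y$. Since $P\cap A=W$, Step 2 applies for any $C\supseteq B\cup P$ with $O=C\setminus(A\setminus W)$. It extends $\Phi|_P$ to the required map $\wt f$.

\medskip
{\bf Step 5:} \emph{Iteration.}
Start with the pair for which $A,A',W,W'$ are all $\{1\}$, and apply Step 4 repeatedly. The first components of the successive pairs are adapted maps $\theta_n$ on full patches $W_n\sub A_n$. These patches lie alternately in $G$ and in $G'$. By \eqref{pair},
\[
\theta_n(W_n)\sub W_{n+1},\qquad\theta_{n+1}\circ\theta_n=\id_{W_n},\qquad W_{n+2}\cap A_n\sub W_n .
\]
The first two relations give $W_n\sub W_{n+2}$ and $\theta_{n+2}|_{W_n}=\theta_n$. As the dimensions are countable, we can arrange that the $A_n$ with odd $n$ are cofinal in $\cF(G)$, and those with even $n$ in $\cF(G')$.

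Let $\wh U$ and $\wh U'$ be the unions of the $W_n$ for odd and even $n$, respectively. Each meets the corresponding groups $A_n$ exactly in $W_n$. Hence the unions of the odd and the even maps $\theta_n$ are mutually inverse equivalences with the required properties.
\end{proof}

\section{Charts in arbitrary dimension}
Let $G$ be a connected ind-group which has enough closed subgroups and satisfies the club condition. Use the notation of \ref{club}. For saturated $S$, abbreviate $G_S=G_{E_S}$, and regard $E_S$ also as an additive ind-group.

\begin{prop}\label{trans}
Let $S$ be an infinite saturated set. Let $S_1,\ldots,S_r\sub S$, $r\geq1$, be saturated, with $|S\setminus\bigcup_kS_k|=|S|$. Put $Y=\bigcup_kE_{S_k}$ and $Y'=\bigcup_kG_{S_k}$. Let $\theta\colon U\to V$ be a bijection between subsets of $Y$ and $Y'$ which restricts, for each $k$, to an equivalence $U\cap E_{S_k}\to V\cap G_{S_k}$ from $E_{S_k}$ to $G_{S_k}$. Then $\theta$ extends to an equivalence $\wh U\to\wh V$ from $E_S$ to $G_S$ with $\wh U\cap Y=U$ and $\wh V\cap Y'=V$.
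\end{prop}
\begin{proof}
We use induction on $\kappa=|S|$, for all $r$ simultaneously. The case $\kappa=\aleph_0$ is Proposition~\ref{ext}. Assume that $\kappa>\aleph_0$.

\emph{Choice of a chain.}
For finite $F\sub S$, let $A_F$ be the finite-dimensional subgroup whose Lie algebra is generated by $E_F$. By Lemma~\ref{finite}(a) and tameness, there is a finite set $F^*\sub S$ such that, for all $k$,
\[
A_F\cap G_{S_k}\sub A_{F^*\cap S_k},\qquad\theta(U\cap E_F)\sub A_{F^*},\qquad\theta^{-1}(V\cap A_F)\sub E_{F^*}.
\]
Call $T\sub S$ \emph{stable} if it is empty, or if it is saturated and contains $F^*$ for all finite $F\sub T$. For stable $T$,
\begin{equation}\label{stable}
G_T\cap G_{S_k}=G_{T\cap S_k},\qquad\theta(U\cap E_T)=V\cap G_T .
\end{equation}
By \ref{subgp}, $\theta$ then restricts to an equivalence from $E_{T\cap S_k}$ to $G_{T\cap S_k}$.

Every infinite subset of $S$ lies in a stable set of the same cardinality, and unions of chains of stable sets are stable. We can therefore choose an increasing chain $(T_\alpha)_{\alpha\leq\kappa}$ of stable sets, continuous at limit ordinals, with $T_0=\emptyset$, $T_\kappa=S$, and
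\[
|T_{\alpha+1}|=\Big|T_{\alpha+1}\setminus\Big(T_\alpha\cup\bigcup_kS_k\Big)\Big|=|\alpha|+\aleph_0<\kappa\qquad(\alpha<\kappa).
\]
To do so, enumerate $S$ in order type $\kappa$. At stage $\alpha$, add its $\alpha$-th element and $|\alpha|+\aleph_0$ new elements outside $\bigcup_kS_k$, and pass to a stable set of that cardinality.

\emph{Recursion.}
We construct equivalences $\theta_\alpha\colon U_\alpha\to V_\alpha$ from $E_{T_\alpha}$ to $G_{T_\alpha}$. Each is to agree with $\theta$ and with its predecessors on their common domains, and to satisfy, for $\beta<\alpha$,
\begin{equation}\label{traces}
\begin{aligned}
U_\alpha\cap Y&=U\cap E_{T_\alpha},&\qquad U_\alpha\cap E_{T_\beta}&=U_\beta,\\
V_\alpha\cap Y'&=V\cap G_{T_\alpha},&V_\alpha\cap G_{T_\beta}&=V_\beta .
\end{aligned}
\end{equation}
The case $\alpha=0$ is trivial. At a limit ordinal, take the union. It is an equivalence because every finite-dimensional subalgebra occurs at an earlier stage, and \eqref{traces} shows that the domain and range do not change there afterwards.

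For a successor step, put $T=T_{\alpha+1}$. By \eqref{stable} and \eqref{traces}, the maps $\theta_\alpha$ and $\theta$ combine to a bijection
\[
U_\alpha\cup(U\cap E_T)\longrightarrow V_\alpha\cup(V\cap G_T).
\]
Its domain meets $E_{T_\alpha}$ in $U_\alpha$, and meets $E_{T\cap S_k}$ in $U\cap E_{T\cap S_k}$. The corresponding statements hold for its range. Thus it satisfies the hypotheses of the proposition for $T$ and the $r+1$ subsets $T_\alpha,T\cap S_1,\ldots,T\cap S_r$. Since $|T|<\kappa$, it extends to an equivalence $\theta_{\alpha+1}$. The relations \eqref{traces} follow, because $Y'\cap G_T=\bigcup_kG_{T\cap S_k}$ by \eqref{stable}. Finally, $\theta_\kappa$ is the desired extension.
\end{proof}

\begin{cor}\label{chart}
There is an equivalence from the additive group $\g$ to $G$.
\end{cor}
\begin{proof}
If $\dim\g$ is finite, restrict $\exp$ to a small ball. Otherwise, apply the proposition with $S=J$, $r=1$ and $S_1=\emptyset$.
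\end{proof}

\section{Arbitrary direct limits of Lie groups}
A complex ind-group is not covered by Lemma~\ref{enough}, because closures of complex subgroups need not be complex. The next two lemmas let us work with $\Gamma(\g)$ instead.

\begin{la}\label{hered}
Let $f\colon G'\to G$ be an ind-analytic homomorphism with injective differential. If $G$ satisfies the club condition, then so does $G'$.
\end{la}
\begin{proof}
Identify $\g'$ with a subalgebra of $\g$, which we may assume is non-zero. If $\fh$ is $G$-closed, then $\fh\cap\g'$ is $G'$-closed, directly from the definition. In \ref{club}, choose the basis so that $\g'=E_{J'}$ for some $J'\sub J$. Consider the non-empty countable sets $T\sub J'$ such that $S_F\cap J'\sub T$ for all non-empty finite $F\sub T$. For each of them, $E_T=\g'\cap\bigcup_{F\sub T}E_{S_F}$, and the union belongs to $\cC$. These spaces $E_T$ form the required club.
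\end{proof}

\begin{la}\label{cx}
For a complex locally finite Lie algebra $\g$, the complex ind-group $\Gamma=\Gamma(\g)$ has enough closed subgroups.
\end{la}
\begin{proof}
In this proof a prime denotes the commutator algebra. Let $\fb\sub\fd$ be finite-dimensional subalgebras. The radical of $\fb'$ acts nilpotently in every finite-dimensional $\fb$-module, and simply connected complex Lie groups have faithful holomorphic representations \cite{Hoc}. Hence $\Gamma(\fb')\sub\Gamma(\fb)$ is a linear algebraic group, the semidirect product of a unipotent and a semisimple group. The maps $\Gamma(\fb')\to\Gamma(\fd')$ are morphisms of algebraic groups. Their images are closed. Their kernels are finite and central, so they lie in the finite centre of the semisimple factor. Thus all the groups $K_{\fb'}$ are finite, and $\Gamma_{\fb'}$ is closed in $\Gamma_{\fd'}$.

Given a finite-dimensional subalgebra $\fa_0$, choose $\fb\supseteq\fa_0$ with $\fa_0\cap\g'\sub\fb'$. Then $\fa=\fa_0+\fb'$ is a subalgebra with $\fa\cap\g'=\fb'$. We show that $\fa$ is $\Gamma$-closed. Let $q\colon\Gamma\to\g/\g'$ be the homomorphism with $q(\exp x)=x+\g'$. Since $\Gamma_\fa=\exp(\fa)\Gamma_{\fb'}$, we have $\Gamma_\fa\cap\ker q=\Gamma_{\fb'}$.

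Suppose that $x_n\to0$ in a finite-dimensional subalgebra $\fc\supseteq\fb$ and $\exp x_n\in\Gamma_\fa$. Then $x_n\in\fa+\g'$, so there is a null sequence $a_n$ in $\fa$ with $x_n-a_n\in\g'$. For large $n$, write $\exp x_n=\exp a_n\exp y_n$ with $y_n\to0$ in $\fc$. Applying $q$ gives $y_n\in\g'$ and $\exp y_n\in\Gamma_{\fb'}$. Choose $\fd\supseteq\fc$ with $\fc\cap\g'\sub\fd'$. By the first paragraph, $y_n\in\fb'$ for large $n$. Hence $x_n\in\fa$ for large $n$.
\end{proof}

\begin{thm}\label{main}
Let $G=\bigcup_{i\in I}G_i$ be an ind-group over $\K$, with Lie algebra $\g$ and an arbitrary directed index set. The following are equivalent.
\begin{itemize}
\item[\rm(a)] $G$ has a smooth convenient Lie group structure for which the inclusions $G_i\to G$ are smooth and induce an isomorphism of convenient vector spaces from $\g$ onto $L(G)$.
\item[\rm(b)] For the direct limit topology, the inclusion of some identity neighbourhood into $G$ is homotopic to a constant map.
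\item[\rm(c)] There is a club of subalgebras $\fh\sub\g$ such that $G_\fh$ is closed in $G$.
\end{itemize}
If these conditions hold, then the structure in {\rm(a)} is unique and induces the direct limit topology. It underlies a $c^\omega_\K$-regular $c^\omega_\K$-Lie group structure. With this structure, $G=\varinjlim G_i$ in the categories of convenient smooth manifolds, convenient smooth Lie groups, $c^\omega_\K$-manifolds and $c^\omega_\K$-Lie groups.
\end{thm}
\begin{proof}
(a)$\Rightarrow$(b). Every smooth map $f$ from a finite-dimensional manifold to $G$ is a plot. Indeed, near a point $m$, its right logarithmic derivative has values in a finite-dimensional subalgebra $\fa$. By the Maurer--Cartan equation, it is locally the logarithmic derivative of a smooth map $f_0$ into $G_\fa$ with $f_0(m)=1$. Then $f=f_0\cdot f(m)$ near $m$ \cite[38.1]{KM}.

Thus the smooth curves are exactly the one-dimensional smooth plots, which proves uniqueness. The domain $\Omega$ of a star-shaped chart at $1$ is open in the direct limit topology. Its radial contraction is a plot on each $(\Omega\cap G_i)\times[0,1]$, hence continuous for that topology.

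\medskip
Conditions (b) and (c) concern only the open and closed subgroup $G_\g$. Until the Lie group structure is constructed below, we assume that $G$ is connected.

\medskip
(b)$\Rightarrow$(c). There are an open identity neighbourhood $\Omega$ and a continuous map $\eta\colon\Omega\times[0,1]\to G$ with $\eta(g,0)=1$ and $\eta(g,1)=g$. Let $\cC$ consist of the countable-dimensional $\K$-subalgebras $\fh$ with the following two properties:
\begin{itemize}
\item $\eta((\Omega\cap G_\fh)\times[0,1])\sub G_\fh$;
\item every finite subset of $\fh$ lies in a finite-dimensional real subalgebra $\fc\sub\fh$ for which $G_\fc$ is closed.
\end{itemize}
Each set $\Omega\cap G_\fa$ is a countable union of compact balls. Proposition~\ref{continua} and Lemma~\ref{enough} therefore allow us to enlarge any countable set to a member of $\cC$ in countably many steps. Both properties pass to ascending unions, so $\cC$ is a club.

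Let $\fh\in\cC$, and suppose that $x_n\to0$ in $\fa$ with $\exp x_n\in G_\fh$. Choose a compact ball $Q\sub\fa$ about $0$ with $\exp Q\sub\Omega$. By Proposition~\ref{continua}, $(x,t)\mapsto\eta(\exp x,t)$ maps $Q\times[0,1]$ continuously into a finite-dimensional real subgroup $B$. For $x_n\in Q$, the path $\eta(\exp x_n,\cdot)$ stays in $G_\fh\cap B$, and hence in $G_{\fh\cap\fb}$ by \ref{integral}. This group lies in a closed subgroup $G_\fc$ with $\fc\sub\fh$. Thus $x_n\in\fc$ for large $n$, and $\fh$ is $G$-closed.

\medskip
(c)$\Rightarrow$(b). A club of complex subalgebras is also a club of real ones, so we may regard $G$ as real. Lemma~\ref{enough} and Corollary~\ref{chart} give a real equivalence $\phi_\R\colon U\to V$ from $\g$ to $G$. It is a homeomorphism, and a star-shaped open $0$-neighbourhood in $U$ yields (b).

\medskip
Now assume (b) and (c). We prove the remaining assertions, which include (a).

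\emph{An ind-analytic chart.}
We need a bijection $\phi$ from an open $0$-neighbourhood in $\g$ onto an open identity neighbourhood in $G$, with $\phi$ and $\phi^{-1}$ ind-analytic. For $\K=\R$, take $\phi_\R$. For $\K=\C$, Lemmas~\ref{hered} and \ref{cx} and Corollary~\ref{chart} give such a chart for $\Gamma=\Gamma(\g)$. It remains to show that $p\colon\Gamma\to G$ is an ind-analytic isomorphism near $1$.

For $g\in\Omega$, the path $\eta(g,\cdot)$ is continuous in some $G_\fb$, by Proposition~\ref{continua}. Lift it to $\Gamma_\fb$, starting at $1$, and let $s(g)$ be the endpoint. This point does not depend on $\fb$. For $g$ in a compact ball in $\Omega\cap G_\fa$, a single $\fb$ can be used. So $s$ is locally a continuous lift through the holomorphic covering $\Gamma_\fb\to G_\fb$, and hence is ind-analytic. After multiplying by $s(1)^{-1}$, we have $s(1)=1$. The map $x\mapsto s(p(x))^{-1}x$ is locally constant on each $p^{-1}(\Omega)\cap\Gamma_\fa$, since the coverings have discrete kernels. Thus $s(\Omega)$ is open, and $s$ is the required local inverse.

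\emph{Separation of points.}
The definition of a manifold in \cite{KM} requires smooth functions to separate points. Given $g\neq1$, put $U_1=\phi_\R^{-1}(V\setminus\{g\})$ and choose a real basis of $\g$. By induction on $|F|$, we construct functions $\chi_F\in C_c^\infty(U_1\cap E_F)$ which extend one another, starting with $\chi_\emptyset=1$. The earlier functions, extended by zero, define a function on the union of the coordinate hyperplanes of $E_F$, with compact support in $U_1$. Extend it by inclusion--exclusion as in \eqref{incl}. Then multiply by a cutoff function in $C_c^\infty(U_1\cap E_F)$ which equals $1$ on that support.

Let $\chi$ be the union of the $\chi_F$, and extend $\chi\circ\phi_\R^{-1}$ by zero outside $V$. For a closed finite-dimensional real subgroup $A$, tameness gives $\phi_\R^{-1}(V\cap A)\sub E_F$ for some $F$. On $A$, our function therefore has compact support in $V\cap A$ and is smooth. It takes the value $1$ at $1$ and the value $0$ at $g$.

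\emph{The Lie group structure.}
We now allow $G$ to be disconnected, and extend the functions just constructed by zero outside $G_\g$. The left translates of $\phi$ have ind-analytic transition maps. By \ref{calc}, they form a $c^\omega_\K$-atlas, which induces the direct limit topology. The smooth or analytic maps from finite-dimensional manifolds into $G$ are precisely the corresponding plots. Consequently, a map from $G$ to a convenient manifold is smooth or $c^\omega_\K$ if and only if its restrictions to the $G_i$ are. In particular, smooth functions separate points, and the direct limit properties hold for manifolds.

Products and inverses of plots are plots. So $G$ is a $c^\omega_\K$-Lie group, and the direct limit properties hold for Lie groups as well. The natural Lie algebra homomorphism $\g\to L(G)$ is onto because smooth curves are plots. It is injective because $\phi^{-1}$ has the ind-analytic inverse $\phi$. Both spaces carry their finest locally convex topologies, so it is an isomorphism.

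Regularity follows as in \cite[47.8]{KM} and \cite[Thm.\,4.3]{FUN}. A smooth family of curves in $\g$ is a smooth map $\R^2\to\g$, and on each compact rectangle it takes values in some $L(G_i)$. Its product integrals can be computed in $G_i$. They depend smoothly on the parameter, and they are analytic for analytic curves.
\end{proof}

\section{Lie's third theorem in arbitrary dimension}
Call a locally finite Lie algebra $\g$ \emph{enlargible} if, with its finest locally convex topology, it is the Lie algebra of a regular convenient Lie group.

\begin{thm}\label{lie3}
A locally finite Lie algebra $\g$ over $\K$ is enlargible if and only if $\Gamma(\g)$ satisfies the equivalent conditions of Theorem~{\rm\ref{main}}. In that case, $\Gamma(\g)$ is a $c^\omega_\K$-regular $c^\omega_\K$-Lie group with Lie algebra $\g$.
\end{thm}
\begin{proof}
Only necessity remains to be shown. Condition (b) does not depend on $\K$, so we may work over $\R$. Let $L$ be a regular Lie group with Lie algebra $\g$. By \cite[Thm.\,40.3]{KM}, the inclusions $\fa\to\g$ integrate to compatible homomorphisms $\Gamma(\fa)\to L$. Their kernels are discrete, and their images form an ind-group $G$ with Lie algebra $\g$.

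A smooth path $[0,1]\to L$ starting at $1$ has its logarithmic derivative in some finite-dimensional $\fa$, so it stays in $G_\fa$. Hence $G$ is the identity component of $L$, and it satisfies (a). By Theorem~\ref{main} and Lemma~\ref{hered}, $\Gamma(\g)$ satisfies (c).
\end{proof}

\begin{cor}\label{perm}
Let $\g$ be a locally finite Lie algebra of any dimension. It is enlargible in each of the following cases:
\begin{itemize}
\item[\rm(a)] $\g$ is a subalgebra of an enlargible locally finite Lie algebra;
\item[\rm(b)] $\g$ has an ideal $\fn$ such that $\fn$ and $\fq=\g/\fn$ are enlargible;
\item[\rm(c)] $\g$ is locally solvable.
\end{itemize}
\end{cor}
\begin{proof}
(a) follows from Lemma~\ref{hered}.

(b) The sequence $1\to\Gamma(\fn)\to\Gamma(\g)\stackrel{q}{\to}\Gamma(\fq)\to1$ is exact, being a direct limit of exact sequences of simply connected Lie groups. Let $\eta_\fn$ and $\eta_\fq$ be the radial contractions of star-shaped charts $\Omega_\fn$ and $\Omega_\fq$ at $1$.

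For $y\in\Omega_\fq$, apply a fixed linear section $\fq\to\g$ to the logarithmic derivative of $\eta_\fq(y,\cdot)$, and integrate in a finite-dimensional subgroup of $\Gamma(\g)$. We obtain a path $\wh\eta(y,\cdot)$ from $1$ which lifts $\eta_\fq(y,\cdot)$. The map $\wh\eta$ sends smooth plots to smooth plots, and $\wh\eta(1,t)=1$.

For $g\in q^{-1}(\Omega_\fq)$, put $n(g)=\wh\eta(q(g),1)^{-1}g\in\Gamma(\fn)$. The kernel of $q$ on $\Gamma(\g)_\fb$ is a closed subgroup with Lie algebra $\fb\cap\fn$. So $n$ sends smooth plots to smooth plots of $\Gamma(\fn)$. Now $(g,t)\mapsto\wh\eta(q(g),t)\,\eta_\fn(n(g),t)$ contracts the open identity neighbourhood $n^{-1}(\Omega_\fn)$ in $\Gamma(\g)$.

(c) If $\g$ is locally nilpotent, then $\Gamma(\g)$ is $\g$ with the Campbell--Hausdorff product, and it is contractible. If $\g$ is locally solvable, apply (b) to the locally nilpotent ideal $[\g,\g]$.
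\end{proof}
In case (c), the exponential function need not be injective on any $0$-neighbourhood, even in countable dimension \cite[Example~5.5]{DIR}.

\section{Counterexamples of size $\aleph_1$}
Failure of the conditions in Theorem~\ref{main} does not by itself exclude a categorical direct limit with a different underlying group or Lie algebra. In our first example, this possibility is excluded too.

\begin{thm}\label{tori}
There is an injective direct system of $\aleph_1$ groups of the form $(\K/\Z)^n$ which has no direct limit in the category of $\K$-Lie groups. This holds both for convenient Lie groups and for Lie groups modelled on locally convex spaces in Milnor's sense.
\end{thm}
\begin{proof}
Let $\Delta\sub\Z^\N$ be the group of sequences such that every positive integer divides almost all terms. It has the cardinality of the continuum, and $\Delta=\Z^{(\N)}+n\Delta$ for every $n\geq1$. Choose a pure subgroup $\Lambda\sub\Delta$ of cardinality $\aleph_1$ which contains $\Z^{(\N)}$. Purity gives $\Lambda=\Z^{(\N)}+n\Lambda$, so every quotient $\Lambda/n\Lambda$ is countable.

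The pure subgroups $M\sub\Lambda$ of finite rank form a directed set of cardinality $\aleph_1$. Each is finitely generated and free, because finitely many coordinates separate its points. The groups $T_M=(M\otimes\K)/M$ form a direct system, which is injective by purity. The $k$-th coordinate defines compatible homomorphisms $T_M\to\K/\Z$.

Suppose that $(L,(\lambda_M))$ is a direct limit, and let $\chi_k\colon L\to\K/\Z$ be the induced homomorphisms. On the domain $\Omega$ of a star-shaped chart at $1$, they have continuous lifts $\wt\chi_k\colon\Omega\to\K$ with $\wt\chi_k(1)=0$. For $\gamma=(\gamma_k)\in\Lambda$, define the curve $c_\gamma(t)=\lambda_M(t\gamma+M)$, where $M\ni\gamma$. Choose $n(\gamma)\geq1$ with $c_\gamma([0,1/n(\gamma)])\sub\Omega$. On this interval, $\wt\chi_k(c_\gamma(t))=t\gamma_k$.

Some value $n$ is taken by $n(\gamma)$ for uncountably many $\gamma$. Two distinct such elements $\gamma,\gamma'$ are congruent modulo $n\Lambda$. Then $c_\gamma(1/n)=c_{\gamma'}(1/n)$. Applying the maps $\wt\chi_k$ gives $\gamma=\gamma'$, a contradiction.
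\end{proof}

The Lie algebra in this example is abelian, hence enlargible. To contradict Lie's third theorem, we need non-closed subgroups inside a union of simply connected groups.

For a finite-dimensional complex Hilbert space $V$, write $\mathbb G(V)=\mathrm{SU}(V)$ if $\K=\R$, and $\mathbb G(V)=\mathrm{SL}(V)$ if $\K=\C$. Define
\[
V_1=\C^3,\qquad W_n=V_n\oplus\C e_n^+\oplus\C e_n^-,\qquad V_{n+1}=W_n\otimes W_n .
\]
Embed $\mathbb G(V_n)$ in $\mathbb G(W_n)$ by $g\mapsto g\oplus1$, and $\mathbb G(W_n)$ in $\mathbb G(V_{n+1})$ by $g\mapsto g\otimes g$. The second map is injective because $\dim W_n$ is odd. Put $H_n=\mathbb G(V_n)$ and $H=\bigcup_nH_n$. Call an endomorphism of $H$ \emph{locally inner} if on each $H_n$ it agrees with conjugation by an element of $H$. Such endomorphisms are injective and ind-analytic, and their compositions are locally inner.

\begin{la}\label{endo}
There is a locally inner endomorphism $\theta$ of $H$ whose image is not closed.
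\end{la}
\begin{proof}
For $|z|=1$, let $s_n(z)\in\mathbb G(W_n)$ fix $V_n$ and multiply $e_n^\pm$ by $z^{\pm1}$. Let $w_n$ be the involution of $W_{n+1}$ which interchanges $e_n^\pm\otimes e_n^\pm$ with $e_{n+1}^\pm$, for both signs, and fixes the orthogonal complement of these four vectors. It has determinant $1$. It commutes with $H_n$, which fixes the four vectors and preserves their orthogonal complement. Since $s_n(z)$ multiplies $e_n^\pm\otimes e_n^\pm$ by $z^{\pm2}$, we have
\[
w_ns_n(z)w_n=c_n(z)\,s_{n+1}(z^2)\qquad\text{with }c_n(z)\in H_{n+1}.
\]

Put $u_n=w_1\cdots w_{n-1}$. The formulas $\theta(x)=u_nxu_n^{-1}$ for $x\in H_n$ are consistent and define a locally inner endomorphism. The circles $t_n(z)=u_ns_n(z)u_n^{-1}$ satisfy $t_n(z)=\theta(c_n(z))\,t_{n+1}(z^2)$. By induction,
\[
t_1(z)\in\theta(H_n)\,t_n\big(z^{2^{n-1}}\big).
\]
Moreover, $t_n(\zeta)\in\theta(H_n)$ if and only if $s_n(\zeta)\in H_n$, that is, if and only if $\zeta=1$. Thus $t_1^{-1}(\theta(H))$ is the group of roots of unity of $2$-power order, which is not closed.
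\end{proof}

\begin{la}\label{limit}
Let $\theta_1,\theta_2,\ldots$ be locally inner endomorphisms of $H$. There are locally inner endomorphisms $\mu_k$ with $\mu_{k+1}\theta_k=\mu_k$, and integers $m_k\to\infty$, such that $\mu_k(H_{m_k})=H_{m_k}$.
\end{la}
\begin{proof}
Choose recursively $m_1<m_2<\cdots$ and $g_n\in H_{m_{n+1}}$ such that $\theta_n$ is conjugation by $g_n$ on $H_{m_n}$, and
\[
\theta_{n-1}\cdots\theta_k(H_n)\sub H_{m_n}\qquad(1\leq k\leq n).
\]
Let $\nu_n$ be conjugation by $(g_{n-1}\cdots g_1)^{-1}\in H_{m_n}$. On $H_{m_n}$, we have $\nu_{n+1}\theta_n=\nu_n$, and $\theta_n$ takes values in $H_{m_{n+1}}$. So for fixed $k$ and $l$, the restriction of $\nu_n\theta_{n-1}\cdots\theta_k$ to $H_l$ is independent of $n\geq\max(k,l)$. These restrictions define a locally inner endomorphism $\mu_k$. It satisfies $\mu_{k+1}\theta_k=\mu_k$ and agrees with $\nu_k$ on $H_{m_k}$.
\end{proof}

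\begin{thm}\label{su}
There is a simple locally finite Lie algebra over $\K$, of dimension $\aleph_1$, which is not enlargible. It is a directed union of algebras $\mathfrak{su}(n)$ if $\K=\R$, and of algebras $\mathfrak{sl}(n,\C)$ if $\K=\C$.
\end{thm}
\begin{proof}
We construct a direct system of copies of $H$, indexed by $\omega_1$, with locally inner bonding maps $\theta_{\beta\alpha}$. At successor stages, take $\theta_{\alpha+1,\alpha}=\theta$ from Lemma~\ref{endo}. At a countable limit ordinal $\lambda$, choose a cofinal sequence $\alpha_1<\alpha_2<\cdots$ and apply Lemma~\ref{limit} to the maps $\theta_{\alpha_{k+1},\alpha_k}$. Put $\theta_{\lambda\alpha}=\mu_k\theta_{\alpha_k\alpha}$ for $\alpha\leq\alpha_k$.

The limit is an ind-group $G=\bigcup_{\alpha<\omega_1}H^\alpha$, where $H^\alpha$ is the $\alpha$-th copy of $H$. It is a directed union of copies of the simply connected groups $H_n$. So $G=\Gamma(\g)$, and its Lie algebra $\g$ is a directed union of simple algebras of the stated types. In particular, $\g$ is simple.

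The Lie algebras $\fh^\alpha$ of the $H^\alpha$ have countable dimension. By Lemma~\ref{limit}, their chain is continuous at limit ordinals, so they form a club in $\g$. By Lemma~\ref{endo}, no $H^\alpha$ is closed in $H^{\alpha+1}$. Hence the chain is strictly increasing, $\dim\g=\aleph_1$, and no $\fh^\alpha$ is $G$-closed. Since any two clubs meet, $G$ does not satisfy the club condition. Theorem~\ref{lie3} completes the proof.
\end{proof}

\end{document}
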